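\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\kl}{KL}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\bff}{\mathbf{f}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Short proofs of the Kullback-Leibler bound and contraction rates\\ for banded approximations of Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaussian process (GP) regression becomes cheaper when the entries of the kernel matrix that belong to distant design points are discarded.
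Kassi, Stankewitz and Szab\'o recently bounded the Kullback-Leibler divergence between the resulting approximation and the exact posterior, and deduced contraction rates under an additional trace condition.
We give short, self-contained proofs of both theorems.
In coordinates in which the exact posterior is standard normal, the approximation has a quadratic log-density, and the divergence bound reduces to the inequality $\log(1-x)\le -x$.
One further change of measure gives the contraction rate, without tests, entropy bounds or any result on the contraction of the exact posterior.
The proofs also need weaker assumptions: the admissible perturbation of the kernel matrix is twice as large, and the trace condition can be dropped.
As an application, we obtain smaller truncation radii for polynomially decaying kernels.
\end{abstract}


\section{Introduction}
\label{sec_Introduction}

Gaussian processes (GPs) are a common choice of prior for an unknown regression function, largely because the posterior is available in closed form \cite{RW06}.
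We work in the random design model
\begin{equation}
  \label{eq_Model}
  Y_i=f(X_i)+\varepsilon_i,\qquad X_i\sim G,\qquad \varepsilon_i\sim\mathcal N(0,\sigma^2),\qquad i=1,\dots,n,
\end{equation}
where $G$ is a distribution on $\mathcal X\subset\mathbb R^d$ and all the $X_i$ and $\varepsilon_i$ are independent.
The prior $\Pi$ on $f$ is the law of a centered GP $W$ with covariance kernel $k$.
With $K=(k(X_i,X_j))_{i,j\le n}$, $K_\sigma=K+\sigma^2I_n$ and $k(X,x)=(k(X_i,x))_{i\le n}$, the posterior $\Pi_n=\Pi_n(\cdot\mid X,Y)$ is the GP with mean and covariance
\begin{equation}
  \label{eq_Posterior}
  x\mapsto k(X,x)^\top K_\sigma^{-1}Y,\qquad
  (x,x')\mapsto k(x,x')-k(X,x)^\top K_\sigma^{-1}k(X,x').
\end{equation}

A direct evaluation of these formulas takes $O(n^3)$ operations.
Cheaper substitutes include inducing variables \cite{Tit09}, Vecchia approximations \cite{Vec88} and covariance tapering \cite{FGN06}.
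Contraction rates are known, for instance, for inducing variable methods \cite{NSZ22} and for conjugate gradient and Lanczos approximations \cite{SS24}.

Kassi, Stankewitz and Szab\'o \cite{KSS26} developed such a theory for the banded approximation, which replaces $K$ by a sparse matrix $\widehat K$.
Their Theorem 3.1 bounds the Kullback-Leibler (KL) divergence to the exact posterior in terms of $\|\widehat K-K\|_{\op}^2$.
Its proof, the only one we know of, splits the divergence into a trace, a mean and a log-determinant term.
It estimates the mean term in three pieces, expands the matrix logarithm in a power series, and controls the quadratic term and the remainder of the series separately.
Their Theorem 3.2 gives contraction rates under an additional bound on $\tr(KK_\sigma^{-1})$.
It relies on a transfer result \cite{SS24,RS22}, and through it on the contraction theory for exact GP posteriors \cite{VZ08}.

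In this paper, we prove both theorems directly.
We start from the observation, made in Appendix D.1 of \cite{KSS26}, that the approximation is an exact posterior for a perturbed noise covariance.
There it serves to show that the approximation is well defined and that the divergence can be computed at the design points.
We use it for the estimate itself.
The prior cancels from the ratio of the two posteriors, and what remains is the exponential of a small quadratic form.
Once the exact posterior is standardized, the divergence is determined by one symmetric matrix and one vector, and each is bounded in a line.

The tools we use are classical.
Comparing posteriors through their likelihoods is familiar from stability theory \cite{Spr20} and from the analysis of approximate GPs \cite{HCKB18}.
Frobenius norm bounds on Gaussian KL divergences are standard, see e.g.\ \cite{SAP22} for perturbed kernel matrices.
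Averaging over the noise and comparing the truth with an element of the reproducing kernel Hilbert space follows \cite{NSZ22,KSS26}.
The change of measure in our contraction proof is the Donsker-Varadhan argument used for tempered posteriors in \cite{Zha06,BPY19,AR20}, and Suzuki \cite{Suz12} already used PAC-Bayesian inequalities to simplify the theory of GP regression with fixed design.
Our bound on the trace combines the usual prior mass estimate of a marginal likelihood with the well-known comparison of effective dimension and information gain, see \cite{SKF08,VZ11,JAT26} for related results.

\textbf{Organization}.
Section \ref{sec_Algorithms} recalls the approximation and its density.
Section \ref{sec_MainResults} states the two theorems, Section \ref{sec_Examples} applies them to a polynomial kernel, and Section \ref{sec_Discussion} compares the argument with the original one.
Complete proofs are in the Appendices.
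They use no result of \cite{KSS26}.

\textbf{Notations}.
For a function $f$ we write $\bff=(f(X_1),\dots,f(X_n))^\top$.
The Euclidean, operator, Frobenius and $L^2(G)$ norms are $\|\cdot\|$, $\|\cdot\|_{\op}$, $\|\cdot\|_{\Fr}$ and $\|\cdot\|_{L^2}$.
For symmetric matrices, $A\le B$ means that $B-A$ is positive semi-definite.
The density of $\mathcal N(0,A)$ is $\phi_A$, and $\kl(P,Q)=\int\log(dP/dQ)\,dP$.
We write $\mathbb E_X$ for the expectation over the design, $\mathbb E_\varepsilon$ for that over the noise with the design fixed, and $\mathbb E=\mathbb E_X\mathbb E_\varepsilon$.
As usual, $W$ is taken jointly measurable with paths in $L^2(G)$.


\section{Algorithms}
\label{sec_Algorithms}

Given a radius $r>0$, the method of \cite{KSS26} sets
\[
  \widehat K_{ij}=k(X_i,X_j)\,\mathbf 1\{\|X_i-X_j\|\le r\},\qquad
  \widehat K_\sigma=\widehat K+\sigma^2I_n .
\]
The approximate posterior $\Psi_r$ is the GP obtained by writing $\widehat K_\sigma$ for $K_\sigma$ in \eqref{eq_Posterior}.
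We denote the perturbation by $E=\widehat K-K$.
Apart from its size, our main results use only that $E$ is symmetric and depends on the data through $X$ alone.

Fix the design and suppose that $\|E\|_{\op}<\sigma^2$, so that $N=\sigma^2I_n+E$ is positive definite.
Let $\xi\sim\mathcal N(0,N)$ be independent of $W$.
The vector $\mathbf W+\xi$ has covariance $K+N=\widehat K_\sigma$, and its covariance with $W(x)$ is $k(X,x)$.
By Gaussian conditioning, $\Psi_r$ is therefore the law of $W$ given $\mathbf W+\xi=Y$.
Bayes' formula, applied with $N$ and with $\sigma^2I_n$, gives
\begin{equation}
  \label{eq_Bayes}
  \frac{d\Psi_r}{d\Pi}(f)=\frac{\phi_{\sigma^2I_n+E}(Y-\bff)}{\phi_{\widehat K_\sigma}(Y)},
  \qquad
  \frac{d\Pi_n}{d\Pi}(f)=\frac{\phi_{\sigma^2I_n}(Y-\bff)}{\phi_{K_\sigma}(Y)}.
\end{equation}


\section{Main results}
\label{sec_MainResults}

From now on the data follow \eqref{eq_Model} with a true function $f_0\in L^2(G)$, and $\mathbb P_{f_0}^{\otimes n}$ is their law.
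The kernel may depend on $n$.
Let $\mathbb H$ be its reproducing kernel Hilbert space.
The concentration function \cite{VZ08} is
\[
  \varphi_{f_0}(\eta)=\inf_{h\in\mathbb H:\,\|h-f_0\|_{L^2}<\eta}\|h\|_{\mathbb H}^2-\log\mathbb P\big(\|W\|_{L^2}<\eta\big),
\]
and the standing assumption is that, for a positive sequence $\eta_n$ and a constant $C_\varphi>0$,
\begin{equation}
  \label{eq_Concentration}
  \varphi_{f_0}(\eta_n)\le C_\varphi n\eta_n^2 .
\end{equation}
A larger norm, such as the supremum norm, gives a larger concentration function, so \eqref{eq_Concentration} covers that case too.

\begin{theorem}[Kullback-Leibler bound]
  \label{thm_KL}
  Let \eqref{eq_Concentration} hold and let $0\le\overline c<\sigma^2$.
  Suppose that, for the radii $r=r_n$, the events
  \[
    \Omega_n=\{\|\widehat K-K\|_{\op}\le\overline c\,\}
  \]
  satisfy $\mathbb P_{f_0}^{\otimes n}(\Omega_n)\to1$.
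  Then for every $M_n\to\infty$, with $\mathbb P_{f_0}^{\otimes n}$-probability tending to one,
  \begin{equation}
    \label{eq_KL}
    \kl\big(\Psi_{r_n},\Pi_n(\cdot\mid X,Y)\big)
    \le M_n\|\widehat K-K\|_{\op}^2\big\{\tr(KK_\sigma^{-1})+n\eta_n^2\big\}.
  \end{equation}
\end{theorem}

\noindent This is Theorem 3.1 of \cite{KSS26}, with the requirement $\overline c<\sigma^2/2$ relaxed to $\overline c<\sigma^2$.
The constant $\mathfrak C$ in their statement can be taken to be one, since $M_n$ is arbitrary.
The proof is in Appendix \ref{sec_ProofsMain}.

We turn to the recovery of $f_0$.
Let $p_f$ be the density of one observation in \eqref{eq_Model} with respect to $G\otimes\lambda$, where $\lambda$ is Lebesgue measure.
The Hellinger distance is given by
\begin{equation}
  \label{eq_Hellinger}
  d_H(f,f_0)^2=\int\big(\sqrt{p_f}-\sqrt{p_{f_0}}\big)^2\,d(G\otimes\lambda)
  =2-2\int e^{-(f-f_0)^2/(8\sigma^2)}\,dG .
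\end{equation}

\begin{theorem}[Contraction rates]
  \label{thm_Contraction}
  Under the assumptions of Theorem \ref{thm_KL},
  \begin{equation}
    \label{eq_Risk}
    \mathbb E\Big[\mathbf 1_{\Omega_n}\int d_H(f,f_0)^2\,d\Psi_{r_n}(f)\Big]
    \le\frac{12\,(C_\varphi+\sigma^{-2})}{(1-\overline c/\sigma^2)^2}\,\eta_n^2 .
  \end{equation}
  In particular, $\Psi_{r_n}(d_H(\cdot,f_0)\ge M_n\eta_n)\to0$ in $\mathbb P_{f_0}^{\otimes n}$-probability for every $M_n\to\infty$.
\end{theorem}

\noindent This result, also proven in Appendix \ref{sec_ProofsMain}, contains Theorem 3.2 of \cite{KSS26}.
That theorem assumes in addition that $\tr(KK_\sigma^{-1})=O_{\mathbb P}(n\eta_n^2)$.
The assumption is automatically satisfied, because by Lemma \ref{lem_Trace} condition \eqref{eq_Concentration} alone implies
\begin{equation}
  \label{eq_Trace}
  \mathbb E_X\tr(KK_\sigma^{-1})\le(2C_\varphi+\sigma^{-2})\,n\eta_n^2 .
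\end{equation}


\section{Examples}
\label{sec_Examples}

Once \eqref{eq_Concentration} is known, applying the theorems requires only a bound on $\|E\|_{\op}$.
For the squared exponential and Mat\'ern kernels, \eqref{eq_Trace} can replace the eigenvalue estimates by which \cite{KSS26} verify the trace condition (their Lemmas C.2 and C.5).
For the polynomial kernel
\[
  k_{\tau,p}(x,x')=\big(1+\tau^{-2}\|x-x'\|^2\big)^{-p},\qquad \tau,p>0,
\]
the trace condition is left open in their Remark D.5.
It now follows from \eqref{eq_Trace}, and we obtain the following radii.

\begin{proposition}[Result for the polynomial kernel]
  \label{prp_Polynomial}
  Suppose that $k_{\tau_n,p}$ satisfies \eqref{eq_Concentration} and that $r_n\ge\tau_n(2n/\sigma^2)^{1/(2p)}$.
  Then $\Psi_{r_n}$ contracts around $f_0$ at rate $\eta_n$ with respect to $d_H$.
  If also $n^3\eta_n^2(\tau_n/r_n)^{4p}\to0$, then $\kl(\Psi_{r_n},\Pi_n)\to0$ in probability.
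\end{proposition}

\noindent The proof is in Appendix \ref{sec_ProofsExamples}.
For $\mathcal X=[0,1]^d$, an $\alpha$-H\"older function $f_0$ and $p-(d+1)/2\in\mathbb N$, Lemma D.3 of \cite{KSS26} gives \eqref{eq_Concentration} with $\tau_n=n^{-1/(2\alpha+d)}$ and $\eta_n=n^{-\alpha/(2\alpha+d)}\log^{1+d/2}n$.
Conditionally on the trace bound, their Remark D.5 proposes the radius $\tau_n(n\log n)^{1/(2p)}$ for contraction and $\tau_n(n^{1+d/(2\alpha+d)}\log n)^{1/(2p)}$ for vanishing divergence.
Proposition \ref{prp_Polynomial} justifies both choices in this setting.


\section{Discussion}
\label{sec_Discussion}

The proof of Theorem \ref{thm_KL} is shorter than the original because it never inverts the posterior covariance.
The exact posterior at the design points is written as the image of a standard normal vector, so a singular $K$ needs no separate treatment.
In these coordinates the perturbation is a symmetric matrix.
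A scalar inequality for its eigenvalues then replaces the series for the matrix logarithm, the norm estimate that makes the series converge, and the bounds on its terms.
The restriction $\|E\|_{\op}<\sigma^2/2$ disappears with the series.
The proof of Theorem \ref{thm_Contraction} needs no general contraction theory because the approximate posterior mean is linear in $Y$, so that its covariance with the noise is an explicit trace.

Both proofs apply verbatim to any symmetric approximation $\widehat K$ computed from the design, provided that $k(X,x)$ and $k(x,x')$ are kept exact in \eqref{eq_Posterior}.
They do not cover a radius chosen with the help of the responses, since we average over the noise with $E$ fixed.
We have not revisited the lower bounds on the radius in \cite{KSS26}.


\begin{appendices}

\section{Proofs of the main results}
\label{sec_ProofsMain}

Divide $Y$, $f_0$, $W$ and $\eta_n$ by $\sigma$.
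This divides $K$, $E$ and $\overline c$ by $\sigma^2$ and multiplies $C_\varphi$ by $\sigma^2$.
It leaves the KL divergence, $d_H$ and $\tr(KK_\sigma^{-1})$ unchanged, and constant factors in \eqref{eq_KL} can be absorbed into $M_n$.
Here and in Appendix \ref{sec_Auxiliary} we therefore take $\sigma=1$.
We set
\[
  S=KK_\sigma^{-1}=I_n-K_\sigma^{-1},\qquad q=\bff_0^\top K_\sigma^{-1}\bff_0,
\]
and note that both $S$ and $K_\sigma^{-1}$ lie between $0$ and $I_n$.

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm_KL}}]
  Fix a design in $\Omega_n$.
  If $E=0$, then $\Psi_{r_n}=\Pi_n$ and \eqref{eq_KL} holds.
  Otherwise, by Proposition \ref{prp_KL} below and Markov's inequality, the conditional probability that \eqref{eq_KL} fails is at most
  \[
    \frac{3\tr S+2q}{M_n(1-\overline c)^2(\tr S+n\eta_n^2)}
    \le\frac{3+2q/(n\eta_n^2)}{M_n(1-\overline c)^2}.
  \]
  Lemma \ref{lem_Bias} and \eqref{eq_Concentration} give $\mathbb E_Xq\le(C_\varphi+1)n\eta_n^2$.
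  Hence \eqref{eq_KL} fails with probability at most $\mathbb P_{f_0}^{\otimes n}(\Omega_n^c)+(5+2C_\varphi)/(M_n(1-\overline c)^2)$, which tends to zero.
\end{proof}

\begin{proposition}[Kullback-Leibler bound for a fixed design]
  \label{prp_KL}
  For every design with $\|E\|_{\op}<1$,
  \[
    \mathbb E_\varepsilon\kl(\Psi_r,\Pi_n)\le\gamma^2\,(3\tr S+2q),
    \qquad\text{where}\quad \gamma=\frac{\|E\|_{\op}}{1-\|E\|_{\op}}.
  \]
\end{proposition}

\begin{proof}
  \textit{Step 1: Standardizing the exact posterior.}
  Let $D=I_n-(I_n+E)^{-1}$.
  Its eigenvalues are $t/(1+t)$, where $t$ runs through those of $E$, so $D\le I_n/2$ and $\|D\|_{\op}\le\gamma$.
  Dividing the two densities in \eqref{eq_Bayes} gives
  \[
    \frac{d\Psi_r}{d\Pi_n}(f)=\ell(\bff),\qquad
    \ell(\bff)\propto\exp\Big(\tfrac12(Y-\bff)^\top D\,(Y-\bff)\Big).
  \]
  By \eqref{eq_Posterior}, under $\Pi_n$ the vector $\bff$ is distributed as $SY+S^{1/2}Z$ with $Z\sim\mathcal N(0,I_n)$.
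  Thus $z\mapsto\ell(SY+S^{1/2}z)$ is a probability density with respect to $\mathcal N(0,I_n)$.
  Since $Y-SY=K_\sigma^{-1}Y$, it is proportional to
  \[
    \exp\big(\tfrac12z^\top Bz-b^\top z\big),\qquad\text{where}\quad
    B=S^{1/2}DS^{1/2},\quad b=S^{1/2}DK_\sigma^{-1}Y .
  \]
  We have $B\le S/2\le I_n/2$, so $V=(I_n-B)^{-1}$ is positive definite with $V\le2I_n$, and this density is that of $\mathcal N(-Vb,V)$.
  Let $\beta_j\le1/2$ be the eigenvalues of $B$.
  Then
  \begin{align*}
    \kl(\Psi_r,\Pi_n)
    &=\int\ell(\bff)\log\ell(\bff)\,d\Pi_n(f)
     =\kl\big(\mathcal N(-Vb,V),\mathcal N(0,I_n)\big)\\
    &=\frac12\|Vb\|^2+\frac12\sum_{j=1}^n\Big(\frac{\beta_j}{1-\beta_j}+\log(1-\beta_j)\Big)
     \le2\|b\|^2+\|B\|_{\Fr}^2,
  \end{align*}
  because $\log(1-\beta_j)\le-\beta_j$ bounds the $j$-th summand by $\beta_j^2/(1-\beta_j)\le2\beta_j^2$.

  \textit{Step 2: Bounding the two norms.}
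  The matrix $T=S^{1/2}D$ satisfies $\|T\|_{\op}\le\gamma$ and $\|T\|_{\Fr}^2\le\gamma^2\tr S$.
  As $S^{1/2}$ and $K_\sigma^{-1}$ are contractions and $K_\sigma^{-2}\le K_\sigma^{-1}$,
  \begin{align*}
    \|B\|_{\Fr}^2&=\|TS^{1/2}\|_{\Fr}^2\le\gamma^2\tr S,\\
    \mathbb E_\varepsilon\|b\|^2&=\|TK_\sigma^{-1}\bff_0\|^2+\|TK_\sigma^{-1}\|_{\Fr}^2\le\gamma^2(q+\tr S).\qedhere
  \end{align*}
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm_Contraction}}]
  The event $\Omega_n$ depends only on the design.
  Redefining $\widehat K=K$ outside it, we may assume that $\|E\|_{\op}\le\overline c$ always.
  Write $\Psi=\Psi_{r_n}$ and
  \[
    R=\kl(\Psi,\Pi)+\frac12\int\|\bff-\bff_0\|^2\,d\Psi(f).
  \]

  \textit{Step 1: Change of measure to the prior.}
  Let $g(f)=\frac n2d_H(f,f_0)^2-\frac12\|\bff-\bff_0\|^2$.
  For fixed $f$, \eqref{eq_Hellinger} and the independence of the design points give
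  \[
    \mathbb E_Xe^{-\|\bff-\bff_0\|^2/2}\le\mathbb E_Xe^{-\|\bff-\bff_0\|^2/8}
    =\big(1-\tfrac12d_H(f,f_0)^2\big)^n\le e^{-nd_H(f,f_0)^2/2}.
  \]
  By Tonelli's theorem, $\mathbb E_X\int e^g\,d\Pi\le1$.
  Moreover, $\log x\le x-1$ yields
  \[
    \frac n2\int d_H(f,f_0)^2\,d\Psi(f)
    =R+\int\log\Big(e^g\frac{d\Pi}{d\Psi}\Big)\,d\Psi
    \le R+\int e^g\,d\Pi-1 .
  \]
  Taking expectations, we obtain
  \begin{equation}
    \label{eq_ChangeOfMeasure}
    \frac n2\,\mathbb E\int d_H(f,f_0)^2\,d\Psi(f)\le\mathbb ER .
  \end{equation}

  \textit{Step 2: Bounding $\mathbb ER$.}
  Put $L=\log\det K_\sigma$.
  Inserting $Y-\bff=\varepsilon-(\bff-\bff_0)$ into the second density in \eqref{eq_Bayes} shows that
  \[
    \log\frac{d\Pi_n}{d\Pi}(f)+\frac12\|\bff-\bff_0\|^2
    =\frac12\big(L+Y^\top K_\sigma^{-1}Y-\|\varepsilon\|^2\big)+\varepsilon^\top(\bff-\bff_0).
  \]
  Integrate against $\Psi$, under which $\bff$ has mean $K\widehat K_\sigma^{-1}Y$.
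  The result is
  \[
    R-\kl(\Psi,\Pi_n)=\frac12\big(L+Y^\top K_\sigma^{-1}Y-\|\varepsilon\|^2\big)
    +\varepsilon^\top\big(K\widehat K_\sigma^{-1}Y-\bff_0\big).
  \]
  Under $\mathbb E_\varepsilon$, the first term on the right has mean $(L+q-\tr S)/2$ and the second has mean $\tr(K\widehat K_\sigma^{-1})$.
  The latter is at most $\tr S/(1-\overline c)$, because $\widehat K_\sigma\ge K_\sigma-\overline cI_n\ge(1-\overline c)K_\sigma$.
  Proposition \ref{prp_KL} and the inequality $\tr S\le L$ from Lemma \ref{lem_Trace} now give
  \[
    \mathbb E_\varepsilon R
    \le\Big(\frac{3\overline c^{\,2}}{(1-\overline c)^2}+\frac12+\frac1{1-\overline c}\Big)(L+q)
    \le\frac{3(L+q)}{(1-\overline c)^2}.
  \]
  By Lemmas \ref{lem_Bias} and \ref{lem_Trace},
  \[
    \mathbb E_X(L+q)\le2\varphi_{f_0}(\eta_n)+2n\eta_n^2\le2(C_\varphi+1)n\eta_n^2 .
  \]
  Together with \eqref{eq_ChangeOfMeasure}, this proves \eqref{eq_Risk}.
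  Contraction follows from Markov's inequality and $\mathbb P_{f_0}^{\otimes n}(\Omega_n)\to1$.
\end{proof}


\section{Proofs for the Examples}
\label{sec_ProofsExamples}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prp_Polynomial}} (Result for the polynomial kernel)]
  Every entry of $E$ has absolute value at most $(\tau_n/r_n)^{2p}$.
  Hence $\|E\|_{\op}\le n(\tau_n/r_n)^{2p}\le\sigma^2/2$, and Theorem \ref{thm_Contraction} applies.
  By Theorem \ref{thm_KL} and \eqref{eq_Trace}, the divergence is $O_{\mathbb P}\big(n^2(\tau_n/r_n)^{4p}\cdot n\eta_n^2\big)$, which gives the second claim.
\end{proof}


\section{Auxiliary results}
\label{sec_Auxiliary}

Recall that $\sigma=1$.
Each of the two lemmas corresponds to one term of the concentration function.

\begin{lemma}[Bias term]
  \label{lem_Bias}
  For every $h\in\mathbb H$, the quantity $q=\bff_0^\top K_\sigma^{-1}\bff_0$ satisfies
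  \[
    \mathbb E_Xq\le\|h\|_{\mathbb H}^2+n\|f_0-h\|_{L^2}^2 .
  \]
\end{lemma}

\begin{proof}
  Let $w=K_\sigma^{-1}\bff_0$, so that $q=w^\top\bff_0=w^\top Kw+\|w\|^2$.
  By the reproducing property,
  \[
    2q=2\Big\langle\sum_{i=1}^nw_ik(X_i,\cdot),h\Big\rangle_{\mathbb H}+2w^\top(\bff_0-\mathbf h)
    \le w^\top Kw+\|h\|_{\mathbb H}^2+\|w\|^2+\|\bff_0-\mathbf h\|^2 .
  \]
  Thus $q\le\|h\|_{\mathbb H}^2+\|\bff_0-\mathbf h\|^2$, and it remains to take expectations.
\end{proof}

\begin{lemma}[Trace term]
  \label{lem_Trace}
  The quantity $L=\log\det K_\sigma$ satisfies $\tr S\le L$ and, for every $\eta>0$,
  \[
    \mathbb E_XL\le-2\log\mathbb P\big(\|W\|_{L^2}<\eta\big)+n\eta^2 .
  \]
\end{lemma}

\begin{proof}
  Let $\mu_j\ge0$ be the eigenvalues of $K$.
  The first claim follows from $\mu_j/(1+\mu_j)\le\log(1+\mu_j)$.
  For the second, let $A=\{f:\|f\|_{L^2}<\eta\}$, where we may assume $\Pi(A)>0$, and let $\nu=\Pi(\cdot\mid A)$.
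  Since $\bff\sim\mathcal N(0,K)$ under $\Pi$, Jensen's inequality gives
  \[
    e^{-L/2}=\prod_{j=1}^n(1+\mu_j)^{-1/2}=\int e^{-\|\bff\|^2/2}\,d\Pi(f)
    \ge\Pi(A)\exp\Big(-\frac12\int\|\bff\|^2\,d\nu(f)\Big).
  \]
  Take logarithms and use $\mathbb E_X\int\|\bff\|^2\,d\nu=n\int\|f\|_{L^2}^2\,d\nu\le n\eta^2$.
\end{proof}

\end{appendices}


\end{document}
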